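\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\p{\partial} \def\O{\Omega} \def\v{\varepsilon}
\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\B{\mathbb{B}}
\def\cG{\mathcal{G}} \def\cM{\mathcal{M}} \def\cN{\mathcal{N}}
\def\cL{\mathcal{L}} \def\cR{\mathcal{R}} \def\cC{\mathcal{C}}
\def\cP{\mathcal{P}} \def\cH{\mathcal{H}}
\def\re{\operatorname{Re}} \def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\be{\begin{equation}} \def\ee{\end{equation}}

\title{The blow-up set for the heat equation with a nonlinear Neumann condition on an analytic boundary}
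\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the size of the blow-up set for positive solutions of $u_t=\Delta u$ with the boundary condition $\p u/\p\nu=u^q$. The domain $\O\subset\R^n$ is bounded and real-analytic, and $q$ is any subcritical exponent. We prove that on each component of $\p\O$, either the solution blows up at every point, or its blow-up points form a set of Hausdorff dimension at most $n-2$. For $n=2$ the second alternative means finitely many points, and every $q>1$ is allowed. No symmetry, monotonicity or convexity is assumed. The proof continues the boundary integral equation for $u$ to complex values of the tangential variables.
\end{abstract}

\section{Introduction and Notations}

Let $\O\subset\R^n$, $n\ge2$, be open. By an \emph{analytic piece} of its boundary we mean a connected, relatively open set $\Gamma\subset\p\O$ near each point of which $\O$ is, after a rigid motion, the region above the graph of a real-analytic function. We consider positive classical solutions of
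\be\label{prob}
\left\{\begin{array}{lll}
u_t=\Delta u &\text{in}& \O\times(0,T),\\
\frac{\p u}{\p\nu}=u^q &\text{on}& \Gamma\times(0,T),
\end{array}\right.
\ee
where $q>1$, $T<\infty$ and $\nu$ is the exterior unit normal. Such solutions are smooth up to $\Gamma$.

Problem (\ref{prob}) describes a conductor heated by an exothermic reaction on its surface, and blow-up corresponds to ignition. A radial solution in a ball ignites on the whole sphere, while other solutions ignite at a single point. We ask what can happen in between. For example, can the boundary of a disc ignite on a proper arc, on a Cantor set, or on a convergent sequence of points? Throughout the paper,
\[ d=n-1,\qquad m=\frac1{2(q-1)},\qquad \tau=T-t=e^{-s}. \]

\begin{definition}
A point $a\in\Gamma$ is a blow-up point if $u$ is unbounded in every neighborhood of $(a,T)$. The set of these points is denoted by $\Sigma$. It is closed in $\Gamma$.
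\end{definition}

\begin{definition}
The solution is of type I on $\Gamma$ if every point of $\Gamma$ has a neighborhood $U\subset\R^n$ such that, for some constant $C$,
\be\label{typeI}
\tau^{m}u+\tau^{m+1/2}|\nabla u|\le C\quad\text{in }(U\cap\overline\O)\times(T/2,T).
\ee
\end{definition}

We prove two theorems. The first has no hypothesis on the behavior of the solution.

\begin{theorem}\label{global}
Let $\O$ be a bounded domain with real-analytic boundary, $q>1$ and $(n-2)q<n$. Let $u$ be a positive classical solution of the heat equation with $\p u/\p\nu=u^q$ on $\p\O$ which blows up at time $T$. Then for each component $\Gamma$ of $\p\O$,
\[ \text{either}\quad \Sigma=\Gamma\qquad\text{or}\quad \dim_{\cH}\Sigma\le n-2. \]
If $n=2$, then either $\Sigma=\Gamma$ or $\Sigma$ is finite.
\end{theorem}

The second is local. It makes no assumption on $\p\O\setminus\Gamma$, allows $\O$ to be unbounded, and includes the critical exponent.

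\begin{theorem}\label{local}
Let $\Gamma$ be an analytic piece of $\p\O$, $q>1$ and $(n-2)q\le n$. Let $u$ be a positive solution of (\ref{prob}) which is of type I on $\Gamma$. If $\Sigma\ne\Gamma$, then $\dim_{\cH}\Sigma\le n-2$, and for $n=2$ every point of $\Sigma$ is isolated.
\end{theorem}

There is a large literature on (\ref{prob}); see the survey \cite{CF}. The blow-up rate was found by Fila and Quittner \cite{FQ} for radial solutions. Hu and Yin \cite{HY} studied the rate and the profile in more general domains, as well as the absence of interior blow-up. Quittner \cite[Theorem 2]{Q} proved that if $\O$ is bounded and smooth, $(n-2)q<n$, and the flux is $u^q$ on all of $\p\O$, then every positive classical solution blowing up at $T$ satisfies (\ref{typeI}) with $U=\R^n$. Thus Theorem \ref{global} follows from Theorem \ref{local}.

Much less is known about $\Sigma$. Hu \cite{Hu} proved that blow-up limits are nontrivial, and obtained single-point blow-up in a disc for data with one hill on the boundary. Harada \cite{H1,H2} obtained single-point blow-up and studied the asymptotic behavior near a blow-up point in the half space. To our knowledge, no bound on the size of $\Sigma$ was available for general solutions, even in a disc. For the interior reaction $u_t=\Delta u+u^p$ the corresponding results are classical. Chen and Matano \cite{CM} proved finiteness of the blow-up set in one dimension by counting zeros. Vel\'azquez \cite{V} bounded its $(n-1)$-dimensional measure in $\R^n$ by expanding the rescaled solution around a constant.

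These two methods do not transfer to (\ref{prob}). The trace of $u$ solves a nonlocal equation, for which zero counting is unavailable. An expansion around the self-similar profile contains terms produced by the curvature of $\Gamma$ and by infinitely many decaying modes in the normal variable. These terms can dominate the expansion, although they give no information on which nearby points blow up.

We work instead with the representation formula for the trace of $u$, in the form used by Yang and Zhou \cite{YZ} to estimate the blow-up time. In similarity variables it is a Volterra equation with one unstable mode, and its kernels extend holomorphically. We follow the radius $\rho_j$ of a complex neighborhood of a blow-up point in which the solution is close to the profile at time $s=j$. If $\rho_{j+1}/\rho_j\not\to1$, the unstable mode is asymptotically a homogeneous polynomial, and $\Sigma$ is close to its zero set. The main work is to show that in the remaining case a whole neighborhood blows up. For this we construct at each step a holomorphic function $\xi_j$ that measures the distance to an approximate solution which blows up everywhere nearby. This removes the curvature terms and the decaying modes together. A doubling argument then forces $\xi_j$ to be doubly exponentially small.

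Several tools are borrowed. The analysis in similarity variables is due to Giga and Kohn \cite{GK1,GK2}. The complex domains we use are of the kind that appear in the study of reachable states of the heat equation \cite{SW}. The function $\xi_j$ comes from a truncated Lyapunov--Perron iteration, and its doubling index plays the role of Poon's frequency \cite{P}. The last step is Federer's density argument \cite{F}. Holomorphic extension is also used in recent work on singular sets of mean curvature flow \cite{MCF}.

The paper is arranged as follows. Section \ref{S2} extends the representation formula to the complex domain. Sections \ref{S3} and \ref{S4} treat the two cases above, and Section \ref{S5} proves the theorems. Appendix \ref{SA} contains the kernel estimates. Appendix \ref{SB} proves convergence to the profile in the uniform form that we need, following known arguments.

\section{Representation Formula in the Complex Domain}\label{S2}

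From now on the assumptions of Theorem \ref{local} hold. We write $B_r$ and $\B_r$ for the open balls about $0$ in $\R^d$ and $\C^d$, and $\B(x,r)=x+\B_r$. The dot product is bilinear and $|\cdot|$ is the Hermitian norm. We also put
\[ |x|_*=|\re x|+2|\im x|,\qquad D_\rho=\{x\in\C^d:|x|_*<\rho\}, \]
so that $\B_{\rho/3}\subset D_\rho\subset\B_\rho$. The positive constants $C,c$ may depend on $u$ and on the point of $\Gamma$ under consideration.

\subsection{The Volterra equation}

Fix a point of $\Gamma$ and move it to the origin, so that $\Gamma$ is locally parametrized by $X(x)=(x,\psi(x))$ with $\psi(0)=0$ and $\nabla\psi(0)=0$. Choose $R\in(0,1)$ so that this description and (\ref{typeI}) hold within distance $2R$ of the origin, and $\psi$ is holomorphic in $\B_{2R}$ with $|\nabla\psi|\le1/10$. Put
\[ R_0=R/10,\quad J=(1+\nabla\psi\cdot\nabla\psi)^{1/2},\quad \nu=(\nabla\psi,-1)/J,\quad f(x,t)=u(X(x),t), \]
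and $\Sigma_0=\{x\in B_{R_0}:X(x)\in\Sigma\}$.

Let $\Phi$ be the heat kernel of $\R^n$. Let $0\le\chi\le1$ be smooth, supported in $\{|{\bf x}|<R\}$, and equal to $1$ for $|{\bf x}|\le R/2$. Fix $s_0\ge0$ with $t_0=T-e^{-s_0}>T/2$. Green's formula for $\chi u$ gives, for ${\bf x}\in\O$ with $|{\bf x}|<R/8$,
\be\label{rep}
u({\bf x},t)=H({\bf x},t)+\int_{t_0}^t\!\int_{B_R}\Big[\Phi({\bf x}-X(y),\theta)f^q(y,t')+D\Phi({\bf x}-X(y),\theta)\cdot\nu(y)f(y,t')\Big]J(y)\,dy\,dt',
\ee
where $\theta=t-t'$. Here $H$ is the sum of the heat extension of $\chi u(\cdot,t_0)$ and of potentials whose densities are $O((T-t')^{-m-1/2})$ and are supported in $\{R/2\le|\cdot|\le2R\}$. For complex ${\bf x}$ with $|{\bf x}|<R/8$, their kernels are $O(e^{-c/\theta})$. Since $\theta\le T-t'$, the function $H$ is holomorphic in this ball and bounded uniformly for $s\ge s_0+1$. By the jump relation (\cite[Chap.~5]{Fr}, \cite[Sec.~3.3]{YZ}), formula (\ref{rep}) holds at ${\bf x}=X(x)$, $x\in B_{R_0}$, with its right-hand side multiplied by $2$.

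With $\Gamma_E$ denoting Euler's Gamma function, define $\kappa$, $g$ and $k$ by
\[ \kappa^{q-1}=\frac{\Gamma_E(m+\frac12)}{\Gamma_E(m)},\qquad f=\kappa\tau^{-m}\big(1+g(x,s)\big),\qquad k(\sigma)=\frac{\kappa^{q-1}}{\sqrt\pi}\,\frac{e^{-m\sigma}}{\sqrt{1-e^{-\sigma}}}. \]
Then $g$ is bounded on $B_R\times[s_0,\infty)$, $\int_0^\infty k=1$, and
\be\label{kdecay} k(\sigma+\sigma')\le e^{-m\sigma}k(\sigma'). \ee
With $Z=X(x)-X(y)$, let
\[ A_\theta h(x)=\int_{B_R}(4\pi\theta)^{-d/2}e^{-Z\cdot Z/4\theta}h(y)J(y)\,dy, \]
and let $A'_\theta$ be the same operator with the extra factor $-Z\cdot\nu(y)/2\theta$. For $s'<s$ put $\theta=e^{-s'}-e^{-s}$ and
\[ \cM_{s,s'}[h]=A_\theta(1+h)^q-1+\kappa^{1-q}e^{-s'/2}A'_\theta(1+h). \]
A time-dependent argument of $\cM_{s,s'}$ is always evaluated at $s'$. For integers $j>s_0+1$ and $\sigma>0$, we collect the contribution of the times before $j$ in
\[ F_j(x)(\sigma)=\frac2\kappa e^{-ms}H(X(x),t)-\int_{-\infty}^{s_0}k(s-s')\,ds'+\int_{s_0}^jk(s-s')\cM_{s,s'}[g](x)\,ds',\qquad s=j+\sigma. \]
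For each $\sigma>0$ this is holomorphic in $x\in\B_{R_0}$. The boundary version of (\ref{rep}) now reads
\be\label{volt}
g(x,s)=F_j(x)(s-j)+\int_j^sk(s-s')\cM_{s,s'}[g](x)\,ds',\qquad x\in B_{R_0},\ s>j.
\ee
By the definition of $F_j$, for integers $L\ge1$, $s>j+L$ and $x\in\B_{R_0}$,
\be\label{update}
F_{j+L}(x)(s-j-L)=F_j(x)(s-j)+\int_j^{j+L}k(s-s')\cM_{s,s'}[g](x)\,ds'.
\ee

The next two statements are proved in Appendices \ref{SB} and \ref{SA} respectively. The restriction $(n-2)q\le n$ is used only in the first.

\begin{proposition}\label{profile}
For every $M>0$, $g(x,s)\to0$ as $s\to\infty$, uniformly for $x\in B_R$ with $\dist(x,\Sigma_0)\le Me^{-s/2}$.
\end{proposition}

Put $G_\theta(z)=\theta^{-d/2}e^{-|z|^2/10\theta}$. For $x\in D_{R_0}$ define the contour
\[ \cC_x=\Big\{y'+{\rm i}\Big(1-\frac{|y'-\re x|}{2|\im x|}\Big)_+\im x:\ y'\in B_R\Big\}, \]
with $\cC_x=B_R$ for real $x$. For $i\ge0$ let
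\[ A_{\theta,i}h(x)=\sum_{|\alpha|=i}\frac{\p^\alpha h(x)}{\alpha!}\,A_\theta\big[(\cdot-x)^\alpha\big](x), \]
and define $A'_{\theta,i}$ likewise. These are differential operators with holomorphic coefficients.

\begin{lemma}\label{kernel}
Let $0<\theta\le1$ and $x\in D_{R_0}$.
\begin{itemize}
\item[(i)] Let $x'\in D_{R_0}$ and $|x-x'|\le\sqrt\theta$. For $y\in\cC_{x'}$ the kernels of $A_\theta$ and $A'_\theta$ are bounded by $CG_\theta(x-y)$. If $h$ is bounded on $B_R$ and extends holomorphically near $\{|y|_*\le|x'|_*,\ |\im y|\le|\im x'|\}$, then $A_\theta h(x)$ and $A'_\theta h(x)$ may be computed by integrating over $\cC_{x'}$.
\item[(ii)] $A_\theta1(x)=1+O(\sqrt\theta)$.
\item[(iii)] If $h$ is holomorphic in $\B(x,\delta)$, then $|A_{\theta,i}h(x)|\le C(C\sqrt{i\theta}/\delta)^i\sup_{\B(x,\delta)}|h|$.
\item[(iv)] If $h$ is holomorphic in $D_\rho\supset\B(x,\delta)$ and $|h|\le M$ on $D_\rho\cup B_R$, then for $K\ge1$,
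\[ \Big|A_\theta h(x)-\sum_{i<K}A_{\theta,i}h(x)\Big|\le CM(C\sqrt{K\theta}/\delta)^K. \]
\end{itemize}
Parts (iii) and (iv) also hold for $A'_\theta$.
\end{lemma}

\subsection{The linearized equation}

Let $\mu=m/2$, and let $Y$ be the space of measurable functions on $(0,\infty)$ with $\sup e^{\mu\sigma}|F(\sigma)|<\infty$. We write $|\cdot|_\infty$ for the supremum norm in $\sigma$ and $*$ for convolution on $(0,\infty)$. Put
\[ b(\sigma)=q\int_\sigma^\infty k(\sigma')e^{\sigma-\sigma'}d\sigma'=O(e^{-m\sigma}). \]

\begin{lemma}\label{linear}
There are a functional $\ell(h)=c_*\int_0^\infty e^{-\sigma}h\,d\sigma$ and a linear operator $\cG$, bounded for $|\cdot|_\infty$ and on $Y$, with the following property. For bounded $h$, the unique locally bounded solution of $v=h+qk*v$ is
\[ v=\ell(h)e^\sigma+\cG h. \]
For $h=b$ the solution is $e^\sigma$.
\end{lemma}

\begin{proof}
The Laplace transform of $k$ is $\hat k(z)=\kappa^{q-1}\Gamma_E(m+z)/\Gamma_E(m+z+\frac12)$. Hence $q\hat k(1)=1$, which gives the last assertion and the identity $1-q\hat k=(z-1)\hat b$. By the binomial series, $\hat k(z)=\sum_{i\ge0}c_i/(z+m+i)$ with $c_i>0$. So $\hat k$ is nonreal off the real axis, and $\hat k'<0$ on $(-m,\infty)$. Therefore
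\[ (1-q\hat k)\,\frac{z+m}{z-1}=1-q\hat k+(1+m)\hat b \]
has no zero in $\re z\ge-\mu$. By the Paley--Wiener theorem \cite[Chap.~2, Theorem 4.1]{GLS}, its reciprocal equals $1+\hat k_1$ with $e^{\mu\sigma}k_1\in L^1$. Thus
\[ \frac1{1-q\hat k}=1+\frac{c_*}{z-1}+\hat k_0,\qquad k_0=k_1-(1+m)\int_\sigma^\infty e^{\sigma-\sigma'}k_1(\sigma')\,d\sigma', \]
where $c_*=(1+m)(1+\hat k_1(1))$ and $e^{\mu\sigma}k_0\in L^1$. Take $\cG h=h+k_0*h-c_*\int_\sigma^\infty e^{\sigma-\sigma'}h(\sigma')\,d\sigma'$.
\end{proof}

We equip $Y$ with the norm
\[ \|F\|=\max\{|\ell(F)|,[F]\},\qquad [F]=\sup_\sigma e^{\mu\sigma}|\cG F(\sigma)|. \]
Since $F=\ell(F)b+\cG F-qk*\cG F$, it is equivalent to the weighted supremum norm. Fix $C_0\ge1$ with $e^{\mu\sigma}|F(\sigma)|\le C_0\|F\|$. If $v=F+qk*v$, put
\[ \cL F(\sigma)=F(1+\sigma)+q\int_0^1k(1+\sigma-\sigma')v(\sigma')\,d\sigma'. \]
The solution with forcing $\cL F$ is $v(1+\cdot)$. Consequently
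\be\label{hyp} \ell(\cL F)=e\,\ell(F),\qquad [\cL F]\le e^{-\mu}[F]. \ee
The \emph{unstable mode} at time $j$ is $p_j(x)=\ell(F_j(x))$. It is holomorphic on every open set where $\|F_j\|$ is bounded.

\subsection{Holomorphic extension of the solution}

Given $j$, let $Q_\rho$ denote either one of the two families of sets
\[ D_\rho\times(j,\infty)\qquad\text{or}\qquad\{(x,s):x\in D_\rho,\ |\im x|^2<e^{-j}-e^{-s}\}. \]

\begin{lemma}\label{extension}
For each $L\ge1$ there are $\eta_L,C_L>0$ such that the following holds. Let $0<\eta\le\eta_L$ and $\lambda=\eta^{-2}e^{-j/2}<\rho\le R_0$, and suppose that $|F_j(x)(s-j)|\le C_0\eta$ on $Q_\rho$. Then $g$ extends, holomorphically in $x$, to a solution of (\ref{volt}) on $Q_{\rho-\lambda/2}\cap\{s\le j+L\}$ with $|g|\le C_L\eta\le1/2$. Moreover $|\cM_{s,s'}[g](x)|\le C_L\eta$ for $(x,s)\in Q_{\rho-\lambda/2}$ and $j<s'<\min\{s,j+L\}$.
\end{lemma}

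\begin{proof}
We first estimate $g$ at real points. By Lemma \ref{kernel}(i),(ii),
\be\label{realM}
|\cM_{s,s'}[g](x)|\le C\int_{B_R}G_\theta(\re x-y)|g(y,s')|\,dy+Ce^{-s'/2}\quad\text{if }x\in D_{R_0},\ |\im x|\le\sqrt\theta.
\ee
Note that $e^{-j/2}\le\eta^2$. The weight $\omega(x)=\eta+\exp(e^{j/2}(|x|-\rho))$ satisfies $\int G_\theta(x-y)\omega(y)\,dy\le C\omega(x)$ for $\theta\le e^{-j}$, and $|g|\le C\omega$ outside $B_\rho$. By (\ref{volt}), the bounded function $a(s)=\sup_{B_R}|g(\cdot,s)|/\omega$ satisfies $a(s)\le C+C\int_j^sk(s-s')a(s')\,ds'$. Gronwall's inequality gives $|g|\le C_L\omega$ for $j<s\le j+L$. Also $\omega\le C\eta$ on $B_{\rho-\lambda/2}$.

Now consider measurable functions $h$ on $Q_{\rho-\lambda/2}\cap\{s\le j+L\}$ which are holomorphic in $x$ and satisfy $|h|\le1/2$. Extend them by $g$ to the real points outside $B_{\rho-\lambda/2}$. Given $(x,s)\in Q_{\rho-\lambda/2}$ and $j<s'<\min\{s,j+L\}$, take $x'=x$ for the first family, and
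\[ x'=\re x+{\rm i}\Big(\frac{e^{-j}-e^{-s'}}{e^{-j}-e^{-s}}\Big)^{1/2}\im x \]
for the second. Then $(x',s')\in Q_{\rho-\lambda/2}$ and $|x-x'|\le\sqrt\theta$. Integrating over $\cC_{x'}$, we get
\[ |\cM_{s,s'}[h](x)|\le C\sup|h(\cdot,s')|+C_L\eta,\qquad |\cM_{s,s'}[h](x)-\cM_{s,s'}[\tilde h](x)|\le C\sup|(h-\tilde h)(\cdot,s')|, \]
where the suprema are taken over the slice of $Q_{\rho-\lambda/2}$ at time $s'$.

Choose $z>0$ with $C\hat k(z)\le1/2$. For small $\eta$, the right-hand side of (\ref{volt}) is then a contraction of a ball of radius $C_L'\eta$ for the norm $\sup e^{-z(s-j)}|h|$, and it preserves holomorphy. At real points the fixed point solves the same equation as $g$. The two agree there by the same Lipschitz estimate on the real contour. The first inequality above gives the last assertion.
\end{proof}

\begin{corollary}\label{step}
Let $0<\eta\le\eta_1$ and $\lambda=\eta^{-2}e^{-j/2}<\rho\le R_0$. If $\|F_j\|\le\eta$ in $D_\rho$, then $g$ is holomorphic in $x$ with $|g|\le C\eta$ on $D_{\rho-\lambda/2}\times(j,j+1]$, and
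\[ |p_{j+1}-e\,p_j|\le C\eta^2,\qquad [F_{j+1}]\le e^{-\mu}[F_j]+C\eta^2\qquad\text{in }D_{\rho-\lambda}. \]
\end{corollary}

\begin{proof}
Apply Lemma \ref{extension} to the first family with $L=1$. For $x\in D_{\rho-\lambda}$ and $j<s'\le j+1$, Lemma \ref{kernel}(ii),(iv) with $K=1$ and $\delta=\lambda/6$ gives $\cM_{s,s'}[g](x)=qg(x,s')+O(\eta^2)$. Inserting this into (\ref{volt}) and (\ref{update}) and using (\ref{kdecay}), we obtain $\|F_{j+1}(x)-\cL F_j(x)\|\le C\eta^2$. Now use (\ref{hyp}).
\end{proof}

\begin{corollary}\label{start}
Suppose $0\in\Sigma_0$. For every $M>0$, $\|F_j\|\to0$ uniformly on $\Sigma_0\cup\B_{Me^{-j/2}}$ as $j\to\infty$.
\end{corollary}

\begin{proof}
Let $x\in D_{R_0}$ satisfy $\dist(\re x,\Sigma_0)\le Me^{-j/2}$ and $|\im x|^2<e^{-j}-e^{-s}$. For $s'<j$ we have $|\im x|\le\sqrt\theta\le e^{-s'/2}$. By (\ref{realM}) and Proposition \ref{profile}, $|\cM_{s,s'}[g](x)|\le o_M(s')$, where $o_M$ is a bounded function tending to $0$ at infinity. By (\ref{kdecay}),
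\be\label{past} e^{m(s-j)}|F_j(x)(s-j)|\le Ce^{-mj}+\int_{s_0}^jk(j-s')\,o_M(s')\,ds'\longrightarrow0. \ee
This proves the assertion on $\Sigma_0$.

Next fix $L\ge1$ and $\eta\le\eta_L$, and put $\rho=(\eta^{-2}+3)e^{-j/2}$. By (\ref{past}), Lemma \ref{extension} applies to the second family when $j$ is large. The set $Q_{\rho-\lambda/2}$ contains $\B_{e^{-j/2}/2}\times(j+1,\infty)$. So (\ref{update}) and (\ref{past}) give $\|F_{j+L}\|\le C_L\eta$ in the ball of radius $\frac12e^{L/2}e^{-(j+L)/2}$. Choose $L$ with $e^{L/2}\ge2M$ and let $\eta\to0$.
\end{proof}

\section{Blow-up Points of Finite Order}\label{S3}

In this section and the next, $0\in\Sigma_0$. By Corollary \ref{start} and a diagonal argument, there is a positive sequence $\v_j\to0$ such that, for large $j$,
\be\label{eps} \|F_j\|\le\v_j^2\quad\text{on }\Sigma_0\cup\B_{\v_j^{-3}e^{-j/2}}. \ee
Any larger sequence has the same property. Replacing $\v_j$ by $\sup_i\v_i\min\{1,i/j\}$, we may assume that $\v_j$ is nonincreasing and $\v_{j+1}/\v_j\to1$. Fix $j_0$ so that for $j\ge j_0$ the bound (\ref{eps}) holds and $\v_j^{-3}e^{-j/2}$ is decreasing and less than $R_0$. Define
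\[ \rho_j=\sup\{\rho\le R_0:\ \|F_i\|\le\v_i\text{ in }D_\rho\text{ for all }j_0\le i\le j\}. \]
This sequence is nonincreasing, and $\rho_j\ge\v_j^{-3}e^{-j/2}$.

\begin{definition}
The blow-up point $0$ has infinite order if $\rho_{j+1}/\rho_j\to1$, and finite order otherwise.
\end{definition}

Corollary \ref{step} with $\eta=\v_j$ shows that, for large $j$,
\be\label{lin} |p_{j+1}-e\,p_j|\le C\v_j^2,\qquad [F_{j+1}]\le\v_{j+1}\qquad\text{in }D_{(1-\v_j)\rho_j}. \ee
The functions $P_j(z)=\v_j^{-1}p_j(\rho_jz)$ are holomorphic and bounded by $1$ in $D_1$. Let $\cP$ be the set of their locally uniform subsequential limits. By (\ref{eps}), each $P\in\cP$ vanishes at $0$. Put
\[ \alpha_L(P)=\sup\{\alpha\le1:\ e^L\sup\nolimits_{D_\alpha}|P|\le1\}. \]
The Schwarz lemma in $\B_{1/3}$ gives $\alpha_1(P)\ge1/(3e)$.

\begin{lemma}\label{limit}
If $P_j\to P$ along a subsequence and $L\ge1$, then along the same subsequence $\rho_{j+L}/\rho_j\to\alpha_L(P)$ and $P_{j+L}\to e^LP(\alpha_L(P)\,\cdot)$. In particular $\liminf\rho_{j+1}/\rho_j\ge1/(3e)$.
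\end{lemma}

\begin{proof}
By induction it suffices to take $L=1$. By (\ref{lin}), $\v_{j+1}^{-1}p_{j+1}(\rho_j\,\cdot)\to eP$ locally uniformly. If $\alpha<\alpha_1(P)$, the maximum principle gives $e\sup_{D_\alpha}|P|<1$. With the second estimate in (\ref{lin}), this yields $\rho_{j+1}\ge\alpha\rho_j$ eventually. If $\alpha_1(P)<\alpha<1$, then $e\sup_{D_\alpha}|P|>1$, so $\rho_{j+1}\le\alpha\rho_j$ eventually. Since $\rho_{j+1}\le\rho_j$, both limits follow.
\end{proof}

\begin{proposition}\label{finite}
If $0$ has finite order, then $\rho_j\to0$, and there is $N\ge1$ such that every $P\in\cP$ is a nonzero homogeneous polynomial of degree $N$.
\end{proposition}

\begin{proof}
A nonincreasing sequence with a positive limit has ratios tending to $1$. Hence $\rho_j\to0$. Since $\alpha_1(0)=1$, Lemma \ref{limit} shows that $\cP\ne\{0\}$. Let $N\ge1$ be the least order of vanishing at $0$ among the elements of $\cP$. Write $P^{(N)}$ for the homogeneous Taylor component of degree $N$, and put $\beta(P)=\sup_{D_1}|P^{(N)}|$. For $P\in\cP$, the Cauchy estimates give
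\be\label{tail} \beta(P)\le3^N,\qquad |P(z)-P^{(N)}(z)|\le C_N|z|^{N+1}\quad\text{for }|z|\le1/6. \ee
Therefore, for all large $L$ and all $P\in\cP$,
\[ \alpha_L(P)\ge\min\big\{(2e^L\beta(P))^{-1/N},\ (2C_Ne^L)^{-1/(N+1)}\big\}. \]
So we can fix $L$ such that $e^L\alpha_L(P)^N\beta(P)\ge\min\{\frac12,3\beta(P)\}$ on $\cP$. By Lemma \ref{limit} and compactness,
\[ \beta(P_{j+L})\ge\min\{\tfrac12,3\beta(P_j)\}-o(1),\qquad \beta(P_{j+1})\ge(3e)^{-N}\beta(P_j)-o(1). \]
Choose $\beta_0\in(0,\frac14]$ smaller than $\limsup\beta(P_j)$. By the first inequality, $\beta(P_j)\ge\beta_0$ along an infinite arithmetic progression of step $L$. By the second, $\liminf\beta(P_j)>0$. Thus $\beta$ has a positive lower bound on $\cP$.

Let $P\in\cP$ be the limit along a subsequence of indices $j$, and let $L\ge1$ now be arbitrary. Passing to a further subsequence, $P_{j-L}\to\tilde P\in\cP$. Then $P=e^L\tilde P(\alpha\,\cdot)$ with $\alpha=\alpha_L(\tilde P)$, and $e^L\alpha^N=\beta(P)/\beta(\tilde P)\le C$. For large $L$, (\ref{tail}) gives $|P-P^{(N)}|\le C_Ne^L\alpha^{N+1}\le Ce^{-L/N}$ in $D_1$. Letting $L\to\infty$, we conclude that $P=P^{(N)}\ne0$.
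\end{proof}

\begin{corollary}\label{tangent}
Suppose that $0$ has finite order. Every sequence of radii $r\to0$ has a subsequence for which there is a nonzero homogeneous polynomial $P$ with the following property: each neighborhood of $\{P=0\}\cap\overline B_1$ eventually contains $(r^{-1}\Sigma_0)\cap\overline B_1$.
\end{corollary}

\begin{proof}
Choose $j=j(r)$ with $\rho_{j+1}<2r\le\rho_j$. Along a subsequence, $r/\rho_j\to\alpha\in(0,\frac12]$ and $P_j\to P$. If $x_r\in\Sigma_0$ and $x_r/r\to z\in\overline B_1$, then $|P_j(x_r/\rho_j)|\le\v_j$ by (\ref{eps}). Hence $P(\alpha z)=0$, and $P(z)=0$ by homogeneity.
\end{proof}

\section{Blow-up Points of Infinite Order}\label{S4}

The goal of this section is the following statement.

\begin{proposition}\label{infinite}
If $0$ has infinite order, then $\Sigma_0$ contains a neighborhood of $0$ in $\R^d$.
\end{proposition}

The hypothesis will be used in the form $\rho_j=e^{-o(j)}$. We fix a small $\eta>0$, and $j$ is always large depending on $\eta$. The constants $C$ do not depend on $\eta$. Put
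\[ r_j=e^{-j/5},\qquad \delta_j=e^{-2j/5},\qquad K_j=\lceil e^{j/20}\rceil,\qquad \zeta_j=(K_j+2)\delta_j=O(e^{-7j/20}). \]

\subsection{Approximate solutions which blow up everywhere}

For $s'\in(i,i+1]$, let $\cR_{s,s'}[h]$ be the expression obtained from $\cM_{s,s'}[h]-qh$ by replacing $A_\theta$ and $A'_\theta$ with $\sum_{l<K_i}A_{\theta,l}$ and $\sum_{l<K_i}A'_{\theta,l}$. It is local in $x$ and preserves holomorphy. For a function $W=W(x)(\sigma)$, holomorphic in $x$, put
\[ \cN_j[W](x)(\sigma)=\int_0^\sigma k(\sigma-\sigma')\,\cR_{j+\sigma,j+\sigma'}\big[W(\cdot)(\sigma')\big](x)\,d\sigma'. \]
For $i\ge j$ and $\theta\le e^{-i}$ we have $\sqrt{K_i\theta}/\delta_j\le Ce^{-3j/40}$ and $\sqrt\theta/\delta_j\le e^{-j/10}$. By Lemma \ref{kernel}(iii), the terms with $1\le l<K_i$ therefore have total norm $O(e^{-j/10})$. Together with Lemma \ref{kernel}(ii), this gives the following. If $W$ and $\tilde W$ are holomorphic and bounded by $\beta\le1/2$ in $\B(x,\delta_j)\subset D_{R_0}$, then
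\be\label{N}\begin{split}
|\cN_j[W](x)|_\infty&\le C(\beta^2+e^{-j/10}),\\
|\cN_j[W](x)-\cN_j[\tilde W](x)|_\infty&\le C(\beta+e^{-j/10})\sup_{\B(x,\delta_j)}|W-\tilde W|_\infty.
\end{split}\ee

Let $U_j$ be the interior of $\{x\in D_{R_0}:\|F_j(x)\|\le\eta\}$, and let $U_j'$ be the set of points at distance greater than $\zeta_j$ from its complement. Define
\[ W^0=0,\qquad W^{i+1}=\cG\big(F_j+\cN_j[W^i]\big). \]
By (\ref{N}) and induction, $W^i$ is holomorphic with $|W^i|_\infty\le2\eta$ at distance greater than $i\delta_j$ from the complement of $U_j$. Moreover $|W^{i+1}-W^i|_\infty\le2^{-i}$ at distance greater than $(i+1)\delta_j$. Each step costs a part of the domain, so we stop after $K_j$ steps and set
\[ W_j=W^{K_j},\qquad \xi_j=\ell\big(F_j+\cN_j[W_j]\big). \]
Both functions are holomorphic in $U_j'$. By Lemma \ref{linear}, $\cG h=h-\ell(h)b+qk*\cG h$. Hence, in $U_j'$ and uniformly in $\sigma>0$,
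\be\label{W} W_j=F_j-\xi_jb+qk*W_j+\cN_j[W_j]+O(2^{-K_j}). \ee
Thus $\xi_jb$ is the correction to the past which makes the future stay close to the profile. From (\ref{N}), and from the same induction restricted to $\B(x,\zeta_j)$, we also have in $U_j'$
\be\label{xi} |\xi_j-p_j|\le C\eta^2,\qquad|\xi_j|\le1,\qquad |W_j(x)|_\infty\le C\Big(\sup_{\B(x,\zeta_j)}\|F_j\|+e^{-j/10}\Big). \ee
Since $D_{\rho_j}\subset U_j$ and $\rho_j=e^{-o(j)}$, we have $\B_{\rho_j/4}\subset U_j'$.

\begin{lemma}\label{exp}
There is $c\in(0,1/10]$ such that $\|F_j\|\le e^{-cj}$ in $\B_{8r_j}$ for large $j$.
\end{lemma}

\begin{proof}
The Cauchy estimate in $\B_{\rho_j/3}$ gives $\|F_j(x)-F_j(0)\|\le Cr_j/\rho_j\le e^{-j/10}$ for $x\in\B_{8r_j}$. Let $a_j=\sup_{i\ge j}\|F_i(0)\|$, which decreases to $0$. Apply Corollary \ref{step} in $D_{8r_j}$ with $a_j+e^{-j/10}$ in place of $\eta$. This is allowed because $\lambda\le e^{-3j/10}$. With the nonincreasing sequence $E_j=C(a_j^2+e^{-j/5})$, we get
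\[ |p_{j+1}(0)-e\,p_j(0)|\le E_j,\qquad [F_{j+1}(0)]\le e^{-\mu}a_j+E_j. \]
Since $p_j(0)$ is bounded, the first inequality implies $|p_j(0)|\le\sum_{i\ge0}e^{-i-1}E_{j+i}\le E_j$. Hence $a_{j+1}\le e^{-\mu}a_j+C(a_j^2+e^{-j/5})$, and $a_j$ decays exponentially.
\end{proof}

In the next estimate, the curvature and the decaying modes no longer produce an additive error of size $e^{-cj}$.

\begin{lemma}\label{recursion}
For large $j$ and $|x|\le r_j$,
\[ |\xi_{j+1}(x)-e\,\xi_j(x)|\le Ce^{-cj}\sup_{\B(x,\zeta_j)}|\xi_j|+C2^{-K_j}. \]
\end{lemma}

\begin{proof}
We work in $\B_{2r_j}$. There $W_j$ and $W_{j+1}$ are $O(e^{-cj})$, by Lemma \ref{exp} and (\ref{xi}). By Lemma \ref{exp} and Corollary \ref{step}, $g$ is holomorphic and $O(e^{-cj})$ on $D_{7r_j}\times(j,j+1]$. So Lemma \ref{kernel}(iv) gives
\[ \cM_{s,s'}[g]=qg+\cR_{s,s'}[g]+O(2^{-K_j})\quad\text{in }\B_{2r_j},\qquad j<s'\le j+1,\ s>s'. \]
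Define $\hat W(x)(\sigma)=g(x,j+\sigma)$ for $\sigma\le1$, and $\hat W(x)(\sigma)=W_{j+1}(x)(\sigma-1)$ for $\sigma>1$. Let $b_1(\sigma)=b(\sigma-1){\bf 1}_{\sigma>1}$. Combining (\ref{volt}), (\ref{update}) and (\ref{W}) at time $j+1$, we find
\[ \hat W=F_j-\xi_{j+1}b_1+qk*\hat W+\cN_j[\hat W]+O(2^{-K_j}). \]
Subtract (\ref{W}). The difference $V=\hat W-W_j$ satisfies $V=\xi_jb-\xi_{j+1}b_1+E+qk*V$, where by (\ref{N})
\be\label{E} |E(x)|_\infty\le Ce^{-cj}\sup_{\B(x,\delta_j)}|V|_\infty+C2^{-K_j},\qquad|x|<2r_j-\delta_j. \ee
By Lemma \ref{linear},
\[ V=\big(\xi_j+\ell(E)\big)e^\sigma-\xi_{j+1}e^{\sigma-1}{\bf 1}_{\sigma>1}+\cG E. \]
Since $V$ is bounded in $\sigma$, it follows that
\be\label{cancel} \xi_{j+1}=e\,\xi_j+e\,\ell(E). \ee
The exponentials then cancel for $\sigma>1$, so $|V|_\infty\le e|\xi_j|+C|E|_\infty$. For large $j$, (\ref{E}) becomes
\[ |E(x)|_\infty\le\frac12\sup_{\B(x,\delta_j)}|E|_\infty+Ce^{-cj}\sup_{\B(x,\delta_j)}|\xi_j|+C2^{-K_j}. \]
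Iterate this $K_j$ times, starting from $|x|\le r_j$. Since $E$ is bounded, we get $|E(x)|_\infty\le Ce^{-cj}\sup_{\B(x,\zeta_j)}|\xi_j|+C2^{-K_j}$. Now use (\ref{cancel}).
\end{proof}

\subsection{The doubling argument}

\begin{lemma}\label{tiny}
For all large $j$, $|\xi_j|\le\exp(-\sqrt{K_j})$ in $\B_{r_{j+1}}$.
\end{lemma}

\begin{proof}
For $r\le\rho_j/4$ let $M_j(r)=\sup_{\B_r}|\xi_j|\le1$. By Hadamard's three circles theorem, $\log M_j$ is a convex function of $\log r$. Suppose that the assertion fails at an index $j_1$, which we may take as large as we wish. Put
\[ I_j=\log\frac{M_j(r_j)}{M_j(r_{j+1})},\qquad \Theta=\sqrt{K_{j_1}}+1. \]
We claim that for all $j\ge j_1$,
\be\label{ind} I_j\le\sqrt{K_{j_1}}+C\sum_{j_1\le i<j}e^{-ci}\le\Theta,\qquad M_j(r_{j+1})\ge e^{-\Theta(j-j_1+1)}. \ee
This holds for $j=j_1$. Assume that it holds for $j$, and let $r\in\{r_{j+1},r_{j+2}\}$. By convexity,
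\[ \log\frac{M_j(r_{j+1})}{M_j(r_{j+2})}\le I_j,\qquad M_j(r+\zeta_j)\le\Big(1+\frac{\zeta_j}r\Big)^{5\Theta}M_j(r)\le2M_j(r). \]
The last step uses $\Theta\zeta_j/r\le Ce^{-j/8}$. Also $M_j(r)\ge e^{-\Theta(j-j_1+2)}\ge e^{j}2^{-K_j}$, because $\Theta(j-j_1+2)\le2j\sqrt{K_j}=o(K_j)$. Lemma \ref{recursion} now gives
\be\label{growth} \log M_{j+1}(r)=\log M_j(r)+1+O(e^{-cj}),\qquad r\in\{r_{j+1},r_{j+2}\}, \ee
with a constant independent of $j_1$. It follows that $I_{j+1}\le I_j+Ce^{-cj}$ and $M_{j+1}(r_{j+2})\ge M_j(r_{j+2})$. This proves (\ref{ind}) for $j+1$.

Since $0\le I_{j+1}\le I_j+Ce^{-cj}$, the sequence $I_j$ has a finite limit $I$. By (\ref{growth}) with $r=r_{j+1}$,
\[ \log M_{j+1}(r_{j+1})=\log M_j(r_j)+1-I_j+o(1), \]
so $\log M_j(r_j)=(1-I)j+o(j)$. Using convexity once more, together with $\rho_j=e^{-o(j)}$, we obtain
\[ 0\ge\log M_j(\rho_j/4)\ge\log M_j(r_j)+5I_j\log\frac{\rho_j}{4r_j}=(1-I)j+Ij+o(j). \]
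This is impossible for large $j$.
\end{proof}

\subsection{Propagation to a fixed neighborhood}

\begin{lemma}\label{chain}
Let $\xi$ be holomorphic with $|\xi|\le1$ in $D_1$, and suppose $|\xi|\le e^{-A}$ in $\B_r$, where $A>0$ and $r\le1/12$. Then for $0<\vartheta<1$,
\[ |\xi|\le\exp\big(-c'A\vartheta^{C'}/\log(1/r)\big)\quad\text{in }D_{1-\vartheta}, \]
where $c',C'>0$ are absolute constants.
\end{lemma}

\begin{proof}
The three circles theorem gives $|\xi|\le e^{-A'}$ in $\B_{1/12}$, with $A'=A/\log(1/r)$. Let $0\ne x\in D_{1-\vartheta}$, $t_i=(11/12)^i$ and $x_i=(1-t_i)x/|x|_*$. Then $\B(x_i,t_i/3)\subset D_1$ and $\B(x_{i+1},t_{i+1}/12)\subset\B(x_i,t_i/6)$. By induction and the same theorem, $|\xi|\le\exp(-2^{-i-1}A')$ in $\B(x_i,t_i/6)$. The point $x$ lies in such a ball with $t_i\ge\vartheta$.
\end{proof}

We can now prove Proposition \ref{infinite}.

\begin{proof}
Fix a large $j_1$. Put $\varrho_{j_1}=\rho_{j_1}$ and $\varrho_{j+1}=(1-j^{-2})\varrho_j$ for $j\ge j_1$. Then $\varrho_j\ge\rho_{j_1}/2\ge e^{-j/10}$. We show by induction that
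\be\label{stay} \|F_j\|\le\eta\quad\text{in }D_{\varrho_j},\qquad j\ge j_1. \ee
This is true for $j=j_1$. Assume it for $j$, and put $\vartheta=j^{-2}/2$. Since $\vartheta\varrho_j>3\zeta_j$, we have $D_{(1-\vartheta)\varrho_j}\subset U_j'$. Apply Lemma \ref{chain} to $\xi_j((1-\vartheta)\varrho_j\,\cdot)$. By Lemma \ref{tiny} we may take $r=r_{j+1}$ and $A=\sqrt{K_j}$. As $\varrho_{j+1}\le(1-\vartheta)^2\varrho_j$, we obtain
\[ |\xi_j|\le\exp\big(-j^{-C}\sqrt{K_j}\big)\le\eta^2\quad\text{in }D_{\varrho_{j+1}}. \]
By (\ref{xi}), $|p_j|\le C\eta^2$ in this set. Since $\varrho_j-\varrho_{j+1}>\eta^{-2}e^{-j/2}$, Corollary \ref{step} gives
\[ |p_{j+1}|\le C\eta^2\le\eta,\qquad[F_{j+1}]\le e^{-\mu}\eta+C\eta^2\le\eta\qquad\text{in }D_{\varrho_{j+1}}, \]
provided $\eta$ was chosen small enough. This proves (\ref{stay}).

By the same corollary, $|g|\le1/2$ on $B_{\rho_{j_1}/2}\times(j_1,\infty)$. Hence $f\ge\frac\kappa2\tau^{-m}$ there, and $B_{\rho_{j_1}/2}\subset\Sigma_0$.
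\end{proof}

\section{Size of the Blow-up Set}\label{S5}

We first prove Theorem \ref{local}.

\begin{proof}
Assume $\Sigma\ne\Gamma$, and let $\Sigma^\circ$ be the interior of $\Sigma$ in $\Gamma$. By Proposition \ref{infinite}, every point of $\Sigma\setminus\Sigma^\circ$ has finite order, so Corollary \ref{tangent} applies to it.

Suppose $\Sigma^\circ\ne\emptyset$. Since $\Gamma$ is connected, $\Sigma^\circ$ has a boundary point in $\Gamma$. In a chart about this point, take the largest open ball contained in $\Sigma^\circ$ and centered at a nearby point of $\Sigma^\circ$. Its boundary contains a point $a\in\Sigma\setminus\Sigma^\circ$. The polynomial given by Corollary \ref{tangent} at $a$ vanishes on a half ball of $\R^d$, which is impossible. So $\Sigma^\circ=\emptyset$, and Corollary \ref{tangent} applies at every point of $\Sigma$.

Let $\alpha>n-2$, and let $\cH^\alpha_\infty$ denote Hausdorff content. The real zero set of a nonzero polynomial in $d$ variables has dimension at most $n-2$. Its intersection with $\overline B_1$ is therefore covered by finitely many open balls for which the sum of the $\alpha$-th powers of the radii is arbitrarily small. By Corollary \ref{tangent},
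\[ \lim_{r\to0}r^{-\alpha}\cH^\alpha_\infty\big(\{{\bf x}\in\Sigma:|{\bf x}-a|\le r\}\big)=0\quad\text{for every }a\in\Sigma. \]
For any set, the corresponding upper limit is positive at $\cH^\alpha$-almost every one of its points \cite[2.10.19(2)]{F}. Hence $\cH^\alpha(\Sigma)=0$, and $\dim_{\cH}\Sigma\le n-2$.

Let $n=2$, and suppose that $0\ne x_i\in\Sigma_0$ and $x_i\to0$. Corollary \ref{tangent} with $r=|x_i|$ gives a nonzero monomial in one variable which vanishes at $1$ or at $-1$. This is impossible, so every point of $\Sigma$ is isolated.
\end{proof}

Theorem \ref{global} is an immediate consequence.

\begin{proof}
By \cite[Theorem 2]{Q}, stated in the introduction, $u$ is of type I on $\Gamma$. So Theorem \ref{local} applies. If $n=2$ and $\Sigma\ne\Gamma$, then $\Sigma$ is compact and discrete, hence finite.
\end{proof}

\begin{remark}
Radial solutions in a ball have $\Sigma=\Gamma$. If a solution with single-point blow-up in a disc \cite{Hu} is regarded as a solution in the product of the disc with $\R^{n-2}$, its blow-up set has dimension exactly $n-2$. We do not prove that $\cH^{n-2}(\Sigma)$ is finite for $n\ge3$, and we make no claim for boundaries which are only $C^\infty$.
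\end{remark}

\appendix
\section*{Appendices}

\section{Estimates for the Layer Potentials}\label{SA}

This appendix proves Lemma \ref{kernel}.

\begin{proof}
(i) For $y\in\cC_{x'}$ we have $|\im(x'-y)|\le\frac12|\re(x'-y)|$, so $\re\,(x'-y)\cdot(x'-y)\ge\frac35|x'-y|^2$. Since $|x-x'|\le\sqrt\theta$ and $|\psi(x)-\psi(y)|\le|x-y|/10$, it follows that
\[ \re Z\cdot Z\ge\tfrac12|x-y|^2-C\theta. \]
Taylor's formula gives $|Z\cdot\nu(y)|\le C|x-y|^2$. This proves the kernel bounds.

A nonreal point $y\in\cC_{x'}$ with real part $y'$ satisfies
\[ |y|_*=|y'|+2|\im x'|-|y'-\re x'|\le|x'|_*,\qquad|\im y|\le|\im x'|. \]
These inequalities persist when $\im y$ is multiplied by a factor in $[0,1]$. So $\cC_{x'}$ is homotopic to $B_R$ through Lipschitz contours which move only inside the region of holomorphy. A holomorphic $d$-form is closed, and Stokes' theorem shows that the integrals agree.

(ii) On $\cC_x$, replace $\psi(x)-\psi(y)$ by $\nabla\psi(x)\cdot(x-y)$ and $J(y)$ by $J(x)$. The kernel changes by at most $C(|x-y|+|x-y|^3/\theta)G_\theta(x-y)$, whose integral is $O(\sqrt\theta)$. The new kernel is a Gaussian with matrix $I+\nabla\psi(x)\otimes\nabla\psi(x)$. This matrix has positive definite real part and determinant $J(x)^2$. Move the contour back to $B_R$ and extend the integral to $\R^d$, at the cost of $O(e^{-c/\theta})$. The resulting integral equals $1$.

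(iii) The homogeneous Taylor component of $h$ of degree $i$ at $x$ is bounded by $(|y-x|/\delta)^i\sup_{\B(x,\delta)}|h|$ for all $y\in\C^d$. Integrate it over $\cC_x$, using (i) and
\be\label{moment} \int_{\cC_x}|x-y|^iG_\theta(x-y)\,|dy|\le C(C\sqrt{i\theta})^i. \ee

(iv) For $y\in\cC_x$ put $t=|y-x|/\delta$. The difference between $h(y)$ and its Taylor polynomial of degree $K-1$ is at most $2Mt^K$ if $t\le1/2$, and at most $M(1+\sum_{i<K}t^i)$ otherwise. In both cases it is at most $3M(2t)^K$. Now use (i) and (\ref{moment}).

The proofs of (iii) and (iv) apply equally to $A'_\theta$.
\end{proof}

\section{Convergence to the Self-similar Profile}\label{SB}

This appendix proves Proposition \ref{profile}. The scheme is that of Giga and Kohn \cite{GK1,GK2}; for its boundary versions see \cite{HY,Hu,CF}. We give the proofs because we need a local statement which is uniform on $\Sigma$. The first lemma is a form of the nondegeneracy of blow-up.

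\begin{lemma}\label{nondeg}
If $\tau^mf\to0$ uniformly on some $B_r$, then the origin is not a blow-up point.
\end{lemma}

\begin{proof}
We may assume $r\le R_0$. Fix $0<\beta<1/(2q)$, so that $\beta<m$, and put
\[ \omega(x,t)=\tau^{-m}\big(\tau+(|x|-r/2)_+^2\big)^{m-\beta}. \]
With $\tau'=T-t'\ge\theta$, we have $\int G_\theta(x-y)\omega(y,t')\,dy\le C\omega(x,t')\le C(\tau/\tau')^\beta\omega(x,t)$. For any $\v>0$, the hypothesis and (\ref{typeI}) give
\[ f^q+f\le\tau^{-1/2}(\v f{\bf 1}_{B_r}+C_\v\omega)\quad\text{on }B_R\times(t_0,T). \]
On the boundary, both kernels in (\ref{rep}) are at most $C\theta^{-1/2}G_\theta$. Also $\int_{t_0}^t(\theta\tau')^{-1/2}(\tau/\tau')^\beta dt'\le C$. So $a(t)=\sup_{B_r\times(t_0,t)}f/\omega$ satisfies $a\le C_\v'+C\v a$, and is therefore bounded.

Thus $f\le C\tau^{-\beta}$ on $B_{r/2}$. Since $\beta q<1/2$, the boundary formula then shows that $f$ is bounded on $B_{r/4}$. Layer potentials with bounded densities are bounded, so (\ref{rep}) shows that $u$ is bounded near the origin.
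\end{proof}

Write $\gamma(y)=e^{-|y|^2/4}$. The next lemma classifies the profiles; compare \cite{CF}.

\begin{lemma}\label{class}
Let $\varphi\ge0$ be a bounded Lipschitz weak solution of
\[ \Delta\varphi-\tfrac12y\cdot\nabla\varphi-m\varphi=0\ \text{ in }\{y_n>0\},\qquad-\p_n\varphi=\varphi^q\ \text{ on }\{y_n=0\}. \]
If $(n-2)q\le n$, then the trace $h=\varphi(\cdot,0)$ is identically $0$ or $\kappa$.
\end{lemma}

\begin{proof}
In this proof, norms and adjoints refer to $L^2(\R^d,\gamma)$. Let $h_l$ be the component of $h$ in the eigenspace of $\mathcal O=-\Delta+\frac12y\cdot\nabla$ with eigenvalue $l\in\{0,\frac12,1,\dots\}$. The corresponding component of $\varphi$ is a bounded solution of $\phi''-\frac12y_n\phi'=(m+l)\phi$. It is therefore a multiple of $\int_0^\infty t^{m+l-1}e^{-t-y_n\sqrt t}dt$. The boundary condition becomes
\[ (h^q)_l=\Lambda_lh_l,\qquad\Lambda_l=\Gamma_E(m+l+\tfrac12)/\Gamma_E(m+l). \]
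Integration by parts gives $\int h^q[(q+1)y\cdot\nabla h-(\frac12|y|^2-d)h]\gamma\,dy=0$. We have
\[ y\cdot\nabla=2\mathcal O+2\Delta,\qquad\tfrac12|y|^2-d=4\mathcal O+2\Delta+2\Delta^*,\qquad q\Lambda_l-\Lambda_{l+1}=\frac{(q-1)l\Lambda_l}{m+l}. \]
So the identity reads
\be\label{poh} \sum_ll\Lambda_l\Big(\|h_l\|^2+\frac{\langle h_l,\Delta h_{l+1}\rangle}{m+l}\Big)=0. \ee
Since $\sum\p_i^*\p_i=\mathcal O$ and $\sum\p_i\p_i^*=\mathcal O+d/2$, the Cauchy--Schwarz inequality gives
\[ |\langle h_l,\Delta h_{l+1}\rangle|\le\sqrt{(l+d/2)(l+1)}\,\|h_l\|\,\|h_{l+1}\|. \]
Put $a_l=\sqrt{l\Lambda_l}\,\|h_l\|$. Then $\sum a_l^2=\langle\nabla h^q,\nabla h\rangle<\infty$, which also justifies the rearrangement leading to (\ref{poh}). From (\ref{poh}),
\[ \sum_la_l^2\le\sum_l\Big(\frac{l(l+d/2)}{(l+m)(l+m+\frac12)}\Big)^{1/2}a_la_{l+1}. \]
The condition $(n-2)q\le n$ means $d/2\le2m+\frac12$, so every coefficient on the right is less than $1$. Hence all $a_l$ vanish. Thus $h$ is a constant with $h^q=\kappa^{q-1}h$.
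\end{proof}

Finally we prove Proposition \ref{profile}.

\begin{proof}
For $a\in\Gamma$ with $|a|\le R/4$, put $w_a(y,s)=\tau^mu(a+\sqrt\tau y,t)$ on $\O_s=e^{s/2}(\O-a)$, and $\chi_a=\chi(a+\sqrt\tau y)$. Then $w=w_a$ satisfies $w_s=\Delta w-\frac12y\cdot\nabla w-mw$, with $\p_\nu w=w^q$ on the rescaled $\Gamma$. By (\ref{typeI}), $w$ and $\nabla w$ are uniformly bounded on the support of $\chi_a$. Define
\[ \mathcal E_a(s)=\frac12\int_{\O_s}(|\nabla w|^2+mw^2)\chi_a^2\gamma\,dy-\frac1{q+1}\int_{\p\O_s}w^{q+1}\chi_a^2\gamma\,dS. \]
The boundary moves with normal velocity $\frac12y\cdot\nu=O(e^{-s/2}|y|^2)$. The derivatives of $\chi_a$ are bounded and supported in $|y|\ge Re^{s/2}/4$. Differentiate, integrate by parts, and absorb the term containing $w_s\chi_a\nabla\chi_a$ by the Cauchy--Schwarz inequality. This gives
\be\label{mono} \mathcal E_a'(s)\le-\frac12\int_{\O_s}w_s^2\chi_a^2\gamma\,dy+Ce^{-s/2}. \ee
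So $\mathcal E_a(s)+2Ce^{-s/2}$ is bounded, continuous in $a$ and nonincreasing in $s$. Its limit $\mathcal E_\infty(a)$ is upper semicontinuous.

Suppose that $s_i\to\infty$ and $\mathcal E_{a_i}(s_i)-\mathcal E_\infty(a_i)\to0$. By (\ref{mono}) and the Lipschitz bound, a subsequence of $w_{a_i}(\cdot,s_i+\sigma)$ converges locally uniformly, for $0\le\sigma\le1$, to a function independent of $\sigma$. Up to a rotation this function is as in Lemma \ref{class}, so its trace is a constant $h\in\{0,\kappa\}$. Multiplying the equation by $w\chi_a^2\gamma$ gives
\[ \mathcal E_a=\Big(\frac12-\frac1{q+1}\Big)\int_{\p\O_s}w^{q+1}\chi_a^2\gamma\,dS-\frac12\int_{\O_s}ww_s\chi_a^2\gamma\,dy+O(e^{-s/2}). \]
Averaging over $[s_i,s_i+1]$, we find $\mathcal E_\infty(a_i)\to c_0h^{q+1}$ with a constant $c_0=c_0(n,q)>0$.

Taking $a_i=a$ shows that $\mathcal E_\infty$ has only the values $0$ and $c_0\kappa^{q+1}$. By semicontinuity, the first level set is relatively open and the second is compact. By Dini's theorem, $\mathcal E_a(s)\to\mathcal E_\infty(a)$ uniformly on each compact subset of either level set. The previous paragraph therefore applies to every sequence $(a_i,s_i)$ with $s_i\to\infty$ and $a_i$ in such a subset. It follows that the boundary values of $w_a(\cdot,s)$ tend to $0$, respectively $\kappa$, uniformly for $a$ in the subset and for bounded $y$.

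If $|a|<R/4$ and $\mathcal E_\infty(a)=0$, then Lemma \ref{nondeg}, applied at $a$, shows that $a\notin\Sigma$. Hence $X(\Sigma_0)$ lies in the second level set, and the proposition follows.
\end{proof}

\end{document}
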